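# Existence and compatibility of probabilistic index models for hierarchical survival outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

A probabilistic index model, such as win odds regression, specifies how two individuals compare without specifying a distribution for either of them. We study when such distributions exist for hierarchical survival outcomes. At a single restriction time, we find the exact parameter space for the logit, probit, and identity links, given any baseline distribution, and construct a data-generating model for every admissible coefficient. Across restriction times, the logit and probit models are rigid. Under any smooth finite-state multistate process, including processes with hidden states, they can hold only at isolated times while the association with a continuous covariate is nonzero and changing. If they hold throughout follow-up, that covariate has coefficient zero. Without the restriction on memory, a coefficient trajectory starting at zero is attainable up to scale if and only if it is continuous and of bounded variation. For a single endpoint, only the identity link can hold throughout follow-up, and we characterize its trajectories exactly.

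**Keywords:** Composite endpoints, model compatibility, multistate model, probabilistic index model, restriction time, win odds

## 1 Introduction

Trials with fatal and nonfatal events are often analyzed by comparing pairs of patients, using the most serious event that separates them (Buyse, 2010; Pocock et al., 2012). Follmann (2002) regressed pairwise orderings of clinical histories on covariate differences, and Thas et al. (2012) developed the general probabilistic index model (PIM). With the logit link and ties split equally, the PIM is win odds regression (Song et al., 2023). Mao and Wang (2021) modeled the win ratio instead and assumed it to be constant over follow-up. Because pairwise comparisons generally depend on the length of follow-up (Mao, 2024), Fang et al. (2026) defined the PIM at a restriction time, developed censoring weighted estimators, and let the coefficients change with that time.

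The pairwise probabilities of independent random variables cannot be chosen freely (Trybuła, 1961), so a PIM need not describe any distribution. For continuous outcomes without ties, linear transformation models supply distributions that satisfy it (Thas et al., 2012; De Neve et al., 2019), as location families do for paired comparisons (Yellott, 1977). For the win ratio, Oakes (2016) showed that Lehmann families give a value that does not depend on follow-up. These constructions do not cover the restricted PIM. Individuals who remain event-free are tied, and ties destroy the log-linear form of the win odds in a Lehmann family (Fang et al., 2026, Appendix A1). Moreover, models at different restriction times must all arise from one event process, a requirement similar to the consistency condition of Jewell and Nielsen (1993) for prediction rules. Estimation theory has either assumed that the PIM holds (Vermeulen et al., 2023) or allowed it to be a working model. We know of no result that determines when it can hold for these outcomes.

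In this paper, we address that question at one restriction time and across restriction times. Theorem 1 gives the exact parameter space at one time, together with an explicit model having an arbitrary baseline distribution. Theorem 2 shows that the logit and probit models are incompatible with a changing association for every smooth event process with finite memory. The transition intensities may depend nonparametrically on time and covariates, and the number of nonfatal components is arbitrary. Theorem 3 shows that the memory restriction cannot be dropped, and that the identity link escapes the obstruction. Theorem 4 classifies all links and trajectories for a single endpoint.

## 2 Pairwise comparisons and compatible laws

Let $T_0$ be the time of death and $T_1,\ldots,T_Q$ the nonfatal event times in decreasing priority. Set $T_q=\infty$ if event $q\ge1$ does not precede death. Covariates take values in a set $\mathcal X\subset\mathbb R^d$ that is not contained in a hyperplane. A *law* is a family $\{P_{\bm x}:\bm x\in\mathcal X\}$ of distributions of $(T_0,\ldots,T_Q)$ under which all times are positive and none has an atom in the follow-up period $(0,\tau]$. Censoring plays no role, because the model concerns the uncensored outcomes.

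For a restriction time $L\in(0,\tau]$, let $q$ be the smallest index with $T_q<L$, and put $R_L=q+T_q/L$. If there is no such index, put $R_L=Q+1$. Almost surely, the hierarchical comparison of two independent individuals is won by the one with the larger $R_L$. The only possible atom of $R_L$ is at $Q+1$, and its mass is the event-free probability $p_L(\bm x)$. For independent individuals with covariates $\bm x$ and $\bm x'$, the probabilistic index and the net benefit are

$$
H_L(\bm x,\bm x')=P(R_L>R_L')+\tfrac12P(R_L=R_L'),\qquad N_L=2H_L-1 .
$$

The PIM with link $g$ and inverse link $G=g^{-1}$ *holds at* $L$ if, for some $\bm\beta_L$,

$$
H_L(\bm x,\bm x')=G\{\bm\beta_L^\top(\bm x-\bm x')\}\qquad\text{for all }\bm x,\bm x'\in\mathcal X. \tag{1}
$$

The identity link is $G(u)=(1+u)/2$. We say that there is a *continuous covariate* if $\mathcal X=I\times\mathcal Z$ for a nondegenerate interval $I$. We then write $\bm x=(w,\bm z)$ and denote the coefficient of $w$ by $b_L$.

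For $0\le s\le L$, define $A_q(s,L\mid\bm x)=P_{\bm x}(T_q>s,\ T_r>L\text{ for all }r<q)$. Separating wins by the deciding component gives the probability of a strict win,

$$
W_L(\bm x,\bm x')=-\sum_{q=0}^Q\int_0^L A_q(s,L\mid\bm x)\,A_q(ds,L\mid\bm x'), \tag{2}
$$

as in Oakes (2016) for $Q=1$. Thus $H_L(\bm x,\bm x')=W_L(\bm x,\bm x')+p_L(\bm x)p_L(\bm x')/2$ and $N_L(\bm x,\bm x')=W_L(\bm x,\bm x')-W_L(\bm x',\bm x)$.

For two given histories, the result of the comparison can change only at their at most $2Q+2$ event times. Consequently, $L\mapsto H_L(\bm x,\bm x')$ is continuous, has bounded variation, and tends to $1/2$ as $L\downarrow0$.

## 3 Existence at a single restriction time

### 3.1 The parameter space

An event-free individual cannot lose. Every law therefore satisfies

$$
H_L(\bm x,\bm x')\le 1-\tfrac12p_L(\bm x'). \tag{3}
$$

This bound is elementary. The content of the next theorem is that, for the logit and probit links, there is no other constraint, whatever the set of covariate values.

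**Theorem 1.** Fix $L$, a reference value $\bm x_0\in\mathcal X$, and any baseline distribution $P_0$ as in Section 2 with event-free probability $p_0\in(0,1)$. For $\bm\beta\in\mathbb R^d$, put $\eta(\bm x)=\bm\beta^\top(\bm x-\bm x_0)$.

(a) Suppose $G$ is the distribution function of $\varepsilon-\varepsilon'$, where $\varepsilon$ and $\varepsilon'$ are independent with a common positive, strictly log-concave density on $\mathbb R$. There is a law with $P_{\bm x_0}=P_0$ satisfying (1) at $L$ with coefficient $\bm\beta$ if and only if

$$
\sup_{\bm x\in\mathcal X}\eta(\bm x)\le\eta^*:=g(1-p_0/2). \tag{4}
$$

The law can be chosen with $P_{\bm x}\ll P_0$ and $p_L(\bm x)=2G\{\eta(\bm x)-\eta^*\}$.

(b) For the identity link and compact $\mathcal X$, there is such a law with $P_{\bm x}\ll P_0$ if and only if $\max\eta\le1-p_0$, $\max\eta-\min\eta\le1$, and $\min\eta>-1$.

The proof is in Appendix A1. Part (a) covers the logit link, with Gumbel errors, and the probit link, with $N(0,1/2)$ errors. The baseline distribution matters only through $p_0$. In particular, the types of events, their timing, and their dependence impose no further restriction.

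### 3.2 An explicit data-generating model

Let $F$ be the distribution function of $\varepsilon$. For $a\le0$ and $0<v<1$, define

$$
C_a(v)=F\{F^{-1}(v)-a\},\qquad B_a(v)=\frac2v\int_0^vC_a(s)\,ds-C_a(v). \tag{5}
$$

The $C_a$ form the usual location family on the quantile scale. The map $C_a\mapsto B_a$ removes mass $2G(a)$. We show that placing this mass in an atom at the top of the scale leaves every pairwise net benefit unchanged. Taking $a=\eta(\bm x)-\eta^*$ and matching quantiles with $P_0$ gives the required law. Up to sign, the map in (5) is a Moutard transformation (Moutard, 1878), and its invariance is reminiscent of the isometry of Hardy's operator minus the identity (Brown et al., 1965).

For the logit link, the construction becomes

$$
\begin{aligned}
\operatorname{logit}\{p_L(\bm x)/2\}&=\operatorname{logit}(p_0/2)+\eta(\bm x),\\
P_{\bm x}(R_L\le r\mid R_L<Q+1)&=P_0(R_L\le r\mid R_L<Q+1)^{\exp\{\eta(\bm x)\}}.
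\end{aligned} \tag{6}
$$

The rest of the history is drawn from $P_0$ given $R_L$. Model (6) has conditional win odds exactly equal to $\exp\{\bm\beta^\top(\bm x-\bm x')\}$. It can be used to simulate correctly specified win odds regression with ties.

### 3.3 Copula models with proportional hazards margins

The conditional tie weighting of Fang et al. (2026) uses a joint model such as

$$
P_{\bm x}(T_0>t_0,\ldots,T_Q>t_Q)=\mathcal C_\theta\left[\exp\{-\Lambda_k(t_k)e^{\bm\gamma_k^\top\bm x}\},\ k=0,\ldots,Q\right],\qquad t_r\le t_0. \tag{7}
$$

**Corollary 1.** Suppose there is a continuous covariate and (7) holds with a Gumbel copula ($\theta\ge1$) or a Clayton or Frank copula ($\theta>0$). Let the baseline functions be continuous and finite, with $\Lambda_0(L)>0$. If (1) holds at $L$ with the logit, probit, or identity link, then $b_L=0$.

## 4 Compatibility across restriction times

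### 4.1 Laws with finite memory

Theorem 1 produces a different law for each $L$. We now ask whether one law can satisfy (1) at many restriction times. Suppose there is a continuous covariate, and let $\mathcal T\subset(0,\tau)$ be an open interval.

**Condition M (finite memory on $\mathcal T$).** There is an integer $m$ such that, for every $q$, every $L\in\mathcal T$, and $0\le s\le L$,

$$
A_q(s,L\mid\bm x)=\sum_{k=1}^m u_{qk}(s,\bm x)\,v_{qk}(L,\bm x).
$$

Each $u_{qk}(\cdot,\bm x)$ is continuous and of bounded variation on $[0,L]$. On $\mathcal T$, the factors are infinitely differentiable in time, and they and their time derivatives are continuous in $w$.

Apart from smoothness, Condition M holds for any single endpoint, independent latent event times, polynomial copulas, and finite mixtures of these. It also holds for finite-state Markov processes. To see this, suppose each $T_q$ is the entrance time into a set of states that cannot be left. Let $\bm\pi$ be the initial distribution and $\bm P(t)$ the transition matrix from time $0$ to time $t$, which is invertible when the intensities are integrable. Then

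$$
A_q(s,L\mid\bm x)=\{\bm\pi\bm P(s)\bm D_q\bm P(s)^{-1}\}\{\bm P(L)\bm e_q\}.
$$

Here the diagonal matrix $\bm D_q$ indicates the states in which event $q$ has not occurred, and the vector $\bm e_q$ indicates those in which no higher-priority event has occurred. The states need not be observed, so phase-type sojourn times and discrete frailties are included.

**Theorem 2.** Let the link be logit or probit, and assume Condition M. Let $\mathcal E$ be the set of $L\in\mathcal T$ at which (1) holds. If $L_0\in\mathcal E$ is a limit point of $\mathcal E$ and $b_{L_0}\ne0$, then

$$
\left.\frac{\partial}{\partial L}H_L(\bm x,\bm x')\right|_{L=L_0}=0 \tag{8}
$$

whenever $\bm x$ and $\bm x'$ differ only in $w$. For the logit link, (8) holds for all $\bm x,\bm x'\in\mathcal X$. Consequently:

(a) If (1) holds throughout $\mathcal T$, then $b_L$ is constant on $\mathcal T$. For the logit link, if this constant is nonzero, the entire vector $\bm\beta_L$ is constant on $\mathcal T$.

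(b) If (1) holds throughout $(0,\tau]$, and Condition M holds on each interval between finitely many knots, then $b_L=0$ for all $L$.

The proof is in Appendix A2. Finite memory places all time derivatives of $H_L$ in a finitely generated module over the kernels of finite rank in $(w,w')$. A moving logistic curve produces poles of unbounded order, which such a module cannot contain. A moving probit curve produces the factor $\exp(b_L^2ww')$, which is excluded by a separate elimination argument.

The theorem applies to any interval of restriction times, so it is not an effect of early follow-up. It also applies to arbitrarily small coefficients and arbitrarily short covariate ranges, for which condition (4) is satisfied.

### 4.2 Unrestricted dependence

With one nonfatal event and no limit on memory, the conclusion is reversed.

**Theorem 3.** Let $Q\ge1$, let $\mathcal X$ be bounded, and let the link be logit, probit, or identity. For a function $L\mapsto\bm\beta_L$ on $[0,\tau]$ with $\bm\beta_0=\bm0$, the following are equivalent.

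(i) For some $\epsilon>0$, a single law satisfies (1) with coefficient $\epsilon\bm\beta_L$ at every $L\in(0,\tau]$.

(ii) Such a law exists for every sufficiently small $\epsilon>0$.

(iii) The function $\bm\beta_L$ is continuous and of bounded variation on $[0,\tau]$.

Under (iii), the law can be chosen so that the marginal distribution of each $T_q$ on $[0,\tau]$ does not depend on $\bm x$. For the identity link and infinitely differentiable $\bm\beta_L$, it can also be chosen to satisfy Condition M on $(0,\tau)$.

The proof is in Appendix A3. Death after the nonfatal event is made to depend on the time of that event, in a way that continually reorders the survivors. A trajectory of any admissible shape can thus arise solely from covariate effects on the dependence between components. Theorem 3 also shows that neither the memory condition nor the choice of link can be removed from Theorem 2.

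### 4.3 A single endpoint

When $Q=0$, the links and trajectories can be classified without rescaling.

**Theorem 4.** Let $Q=0$ and $\mathcal X=[0,1]$. Let $\beta_L$ be continuously differentiable on $[0,\tau]$, with $\beta_0=0$ and $\bar\beta=\max_L|\beta_L|>0$. Let $G$ be infinitely differentiable on $[-\bar\beta,\bar\beta]$, with $G'>0$ and $G(-u)=1-G(u)$. There is a law with positive survival functions, continuously differentiable in time, satisfying (1) with coefficient $\beta_L$ at every $L\in(0,\tau]$ if and only if, for some $c>0$,

$$
2G(u)-1=cu\quad\text{for }|u|\le\bar\beta,\qquad\text{and}\qquad c\int_0^\tau|\dot\beta_L|\,dL<1.
$$

The proof is in Appendix A4. Here and below, a dot denotes differentiation in time.

## 5 Implications for the HF-ACTION analysis

Fang et al. (2026) fitted the logit PIM to the HF-ACTION trial at restriction times from 0.95 to 3.86 years. At the last time, they reported win odds of 0.70 for male sex, 0.76 for atrial fibrillation or flutter, and 1.11 per minute of exercise test duration. We use these published values only as an illustration and have not reanalyzed the data.

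Consider a man with atrial fibrillation, and an otherwise similar woman without it whose test lasted ten minutes longer. Her fitted win odds against him are about 5.3. By (3), the fitted model requires his event-free probability to be at most $2/(1+5.3)\approx0.32$. A check of this kind can be made for any fitted model, and Theorem 1 shows that the baseline distribution can contradict a fitted coefficient in no other way.

Now treat test duration as continuous, with a nonzero coefficient. By Corollary 1, the PIM and the Gumbel joint model used in that analysis cannot both be exactly correct. By Theorem 2, under any smooth finite-state description of the disease, a logit PIM that was correct over the whole range would have flat trajectories for all eight covariates, including treatment.

## 6 Discussion

At a prespecified restriction time, win odds regression is a proper statistical model, with parameter space (4) and the generating mechanism (6). A collection of such models with a changing coefficient for a continuous covariate cannot arise from a smooth finite-state event process. The identity link has no such obstruction within the class of laws with finite memory. This gives a structural reason to prefer the net benefit scale when trajectories are of interest.

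These results do not affect the validity of the estimators of Fang et al. (2026), whose theory allows the PIM to be a working model. They show that this reading is often the only one available, in line with the use of projections by Li and Wang (2026) for the win ratio. The distinction matters when studies are compared. If one coefficient solved the population estimating equation for every covariate distribution, then two-point distributions would show that (1) holds. Wherever (1) fails, the estimand therefore depends on the case mix, as in Buja et al. (2019).

Theorem 2 concerns exact validity and gives no lower bound on lack of fit, which may be small for weak associations. We have not determined the largest scale $\epsilon$ in Theorem 3, nor classified all links under Condition M when $Q\ge1$. Binary or ordinal components create ties below the top of the scale and would require an extension of Theorem 1.

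# Appendix

## Overview of the appendix

Section A1 proves Theorem 1 and Corollary 1. Sections A2, A3, and A4 prove Theorems 2, 3, and 4 and can be read independently. For finite signed measures on the line, write

$$
\omega(\mu,\mu^*)=\iint\operatorname{sgn}(v-v')\,\mu(dv)\,\mu^*(dv').
$$

This form is bilinear and antisymmetric, and for probability measures it is the net benefit. We use the same notation when a measure is given by its density or distribution function.

## A1 Construction at one restriction time

### A1.1 Creating an atom without changing the net benefit

**Lemma 1.** Let $C$ be a distribution function on $[0,1]$ with a density $\ell$ that is continuous and nonincreasing on $(0,1)$. Put $M(v)=v^{-1}\int_0^vC$ and $B=2M-C$.

Then $B(0+)=0$ and $B'\ge0$, with $B'>0$ if $\ell$ is strictly decreasing. Let $\nu_C$ have distribution function $B$ on $(0,1)$ and an atom of mass $p=2-2M(1)$ at $1$. For any two such functions, $\omega(\nu_C,\nu_{C^*})=\omega(C,C^*)$.

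*Proof.* Since $0\le M\le C$, we have $B(0+)=0$. Also $M'=(C-M)/v=v^{-2}\int_0^vs\,\ell(s)\,ds$, so

$$
B'(v)=\frac2{v^2}\int_0^vs\{\ell(s)-\ell(v)\}\,ds .
$$

This proves the claims about $B'$. Because $B(1)=2M(1)-1=1-p$, the measure $\nu_C$ is a probability distribution.

Put $\Xi=M^*C-MC^*$. Substituting $M'=(C-M)/v$ and its starred counterpart gives

$$
M^*M'-MM^{*\prime}=\Xi/v,\qquad C^*M'-CM^{*\prime}=\Xi/v,\qquad M^*C'-MC^{*\prime}=\Xi'+\Xi/v .
$$

Expanding $B=2M-C$ therefore yields

$$
B^*B'-BB^{*\prime}=C^*C'-CC^{*\prime}+\frac{4\Xi}v-2\left(\Xi'+\frac\Xi v\right)-\frac{2\Xi}v=C^*C'-CC^{*\prime}-2\Xi'.
$$

We have $\Xi(0+)=0$ and $2\Xi(1)=p-p^*$. Integrating over $(0,1)$ shows that the continuous parts contribute $\omega(C,C^*)-(p-p^*)$. The atoms contribute $p(1-p^*)-p^*(1-p)=p-p^*$. ∎

### A1.2 Proof of Theorem 1

For (a), necessity is (3) with $\bm x'=\bm x_0$. For sufficiency, let $f$ be the density of $\varepsilon$. The function $C_a$ in (5) is the distribution function of $F(a+\varepsilon)$, so

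$$
\omega(C_a,C_{a'})=2G(a-a')-1,\qquad \int_0^1C_a=G(-a).
$$

Its density at $v=F(y)$ is $f(y-a)/f(y)$. This is constant for $a=0$ and, by strict log-concavity, strictly decreasing for $a<0$. Lemma 1 gives distributions $\nu_a$, for $a\le0$, with an atom $2G(a)$ at $1$ and with $\omega(\nu_a,\nu_{a'})=2G(a-a')-1$.

Put $a_0=-\eta^*<0$. Then $\nu_{a_0}$ has atom $p_0$ and a positive density on $(0,1)$, so $\nu_a\ll\nu_{a_0}$ for all $a\le0$. Let $F_0$ be the distribution function of $R_L$ under $P_0$. Define

$$
V=B_{a_0}^{-1}\{F_0(R_L)\}\ \text{ if }R_L<Q+1,\qquad V=1\ \text{ otherwise}.
$$

Under $P_0$, the variable $V$ has distribution $\nu_{a_0}$. It is a nondecreasing function of $R_L$ and has no atom below $1$. Hence $V$ and $R_L$ order two independent histories in the same way, $P_0\times P_0$-almost surely.

By (4), $a(\bm x)=\eta(\bm x)-\eta^*\le0$. Set

$$
\frac{dP_{\bm x}}{dP_0}=\frac{d\nu_{a(\bm x)}}{d\nu_{a_0}}(V).
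$$

Absolute continuity ensures that this is a law and that $V$ still orders histories correctly. Under $P_{\bm x}$, the variable $V$ has distribution $\nu_{a(\bm x)}$. This gives (1), the stated event-free probability, and $P_{\bm x_0}=P_0$.

For the logit link, take $F(y)=\exp(-e^{-y})$. Then $C_a(v)=v^{\exp(a)}$ and $B_a(v)=\{(1-e^a)/(1+e^a)\}\,v^{\exp(a)}$, which gives (6).

For (b), the first two conditions follow from (3) and $|N_L|\le1$. If $\eta(\bm x)=-1$, then $R_L<R_L'$ almost surely under $P_{\bm x}\times P_0$. Since $P_{\bm x}\ll P_0$, the same would hold under $P_{\bm x}\times P_{\bm x}$, contradicting symmetry.

Conversely, put $\alpha=\min(1-p_0,\,1+\min\eta)$. Then $0<\alpha<1$ and $\alpha-1\le\eta\le\alpha$. As $R_L$ has no atom below $Q+1$, we can split $P_0=\alpha P_-+(1-\alpha)P_+$ at an $\alpha$-quantile of $R_L$, so that a draw from $P_+$ almost surely beats a draw from $P_-$. The law

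$$
P_{\bm x}=\{\alpha-\eta(\bm x)\}P_-+\{1-\alpha+\eta(\bm x)\}P_+
$$

has $N_L(\bm x,\bm x')=\eta(\bm x)-\eta(\bm x')$. ∎

### A1.3 Proof of Corollary 1

Fix $\bm z$ and $\bm x'=(w',\bm z)\in\mathcal X$. Formula (7) defines a distribution for every real $w$, and $p_L(\bm x')>0$.

Near each real $w$, the functions $p_L(w,\bm z)$ and $A_q(s,L\mid w,\bm z)$ have bounded holomorphic extensions in $w$, uniformly in $s\le L$. This is immediate for $q=0$. For the Clayton and Frank copulas, the arguments stay in a compact subset of $(0,1]^{Q+1}$, near which the copula is analytic. For the Gumbel copula, the remaining functions have the form $\exp[-\{\sum_k\Lambda_k(t_k)^\theta e^{\theta\bm\gamma_k^\top\bm x}\}^{1/\theta}]$ with $t_0=L$, and the sum is bounded away from zero.

By (2), $w\mapsto H_L\{(w,\bm z),\bm x'\}$ is real analytic on $\mathbb R$. It equals $G\{b_L(w-w')\}$ on $I$, and hence on $\mathbb R$. If $b_L\ne0$, this contradicts (3) as $b_Lw\to\infty$. ∎

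## A2 Rigidity under finite memory

### A2.1 Reduction to kernels of finite rank

A kernel on a rectangle has *finite rank* if it is a finite sum $\sum_ia_i(w)a_i'(w')$. Let $\mathcal R$ be the ring of such sums in which the factors also depend on $L$ and have the smoothness required in Condition M. This ring is closed under differentiation in $L$.

Fix $\bm z$ and $\bm z'$, and regard $H_L$ as a kernel in $(w,w')$. Substituting Condition M into (2) gives

$$
W_L=-\sum_{q,k,l}v_{qk}(L,\bm x)\,v_{ql}(L,\bm x')\int_0^Lu_{qk}(s,\bm x)\,u_{ql}(ds,\bm x').
$$

The derivative of each integral is $u_{qk}(L,\bm x)\dot u_{ql}(L,\bm x')\in\mathcal R$. Therefore, with $K_0=1$,

$$
H_L=\sum_{k=0}^Mr_kK_k,\qquad r_k\in\mathcal R,\qquad\dot K_k\in\mathcal R. \tag{A.1}
$$

In particular, $H_L$ is smooth in $L$, and every time derivative of $H_L$ has the form (A.1) with the same kernels $K_k$.

Fix distinct $w_0,w_1\in I$. For $L$ near $L_0$, define the smooth functions

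$$
b(L)=\frac{g[H_L\{(w_1,\bm z),(w_0,\bm z)\}]}{w_1-w_0},\qquad \gamma(L)=g[H_L\{(w_0,\bm z),(w_0,\bm z')\}],
$$

and put $\eta=b(L)(w-w')+\gamma(L)$. For each $(w,w')$, the smooth function $H_L-G(\eta)$ vanishes on $\mathcal E$. Its zeros accumulate at $L_0$, so by Rolle's theorem all its derivatives vanish there. Thus **$H_L$ and $G(\eta)$ have the same Taylor series at $L_0$**. Write $b_*=b(L_0)\ne0$.

### A2.2 The logit link

Suppose, for a contradiction, that $\dot\eta=\dot b(L_0)(w-w')+\dot\gamma(L_0)$ is not the zero polynomial. All quantities in this subsection are evaluated at $L_0$.

*Step 1: pole orders.* Put $\xi=\exp\{b_*w+\gamma(L_0)\}$ and $\zeta=\exp(b_*w')$, so that $G(\eta)=\xi/(\xi+\zeta)$. Since $G'=G(1-G)$, the $j$th time derivative $H^{(j)}$ is a polynomial of degree $j+1$ in $G(\eta)$. Its coefficients are polynomials in $w-w'$, and the leading one is $(-1)^jj!\,\dot\eta^j$. Hence

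$$
H^{(j)}=\frac{f_j}{(\xi+\zeta)^{j+1}},\qquad f_j\equiv(-1)^jj!\,\dot\eta^j\xi^{j+1}\pmod{\xi+\zeta}, \tag{A.2}
$$

where $f_j$ is a polynomial in $w,\xi,w',\zeta$. In particular, $\xi+\zeta$ does not divide $f_j$.

*Step 2: a free module.* Let $\mathcal F$ be the ring of real functions of $w\in I$, with two functions identified if they differ at finitely many points. Since $b_*\ne0$, a nonzero polynomial in $(w,\xi)$ has only finitely many real zeros as a function of $w$. Thus $\mathcal F$ is a vector space over the rational function field $\mathbb R(w,\xi)$. Likewise, the corresponding ring $\mathcal F'$ in the variable $w'$ is a vector space over $\mathbb R(w',\zeta)$.

Let $\mathcal A=\mathcal F\otimes_{\mathbb R}\mathcal F'$. This is the ring of finite-rank kernels, with two kernels identified if they agree whenever $w$ and $w'$ avoid some finite set. Indeed, if $\sum_ia_i(w)a_i'(w')$ vanishes in this sense and the $a_i'$ are linearly independent in $\mathcal F'$, then every $a_i$ is zero in $\mathcal F$.

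Products of basis elements of $\mathcal F$ and $\mathcal F'$ form a basis of $\mathcal A$ as a module over

$$
\mathcal A_0=\mathbb R(w,\xi)\otimes_{\mathbb R}\mathbb R(w',\zeta).
$$

The ring $\mathcal A_0$ consists of polynomials in four indeterminates divided by products $h(w,\xi)h'(w',\zeta)$ of nonzero polynomials. It is a localization of a polynomial ring, and $\xi+\zeta$ divides none of these denominators. Hence $\mathcal A_0$ is a unique factorization domain in which $\xi+\zeta$ is prime and does not divide any $f_j$.

*Step 3: a common denominator.* By (A.1), $H^{(j)}=\sum_{k=0}^Mr_{jk}K_k$ with finite-rank kernels $r_{jk}$. Regard $(r_{jk})$ as a matrix over $\mathcal A$ with infinitely many rows and $M+1$ columns. Let $\Delta$ be a nonzero minor of the largest possible size $\rho$, formed from rows $j_1,\ldots,j_\rho$. If all entries are zero, take $\rho=0$ and $\Delta=1$.

Border this minor by any row $j$ and any column $k$. The resulting determinant is zero. Expanding it along the new column gives

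$$
\Delta\,r_{jk}=\sum_{l=1}^\rho c_{jl}\,r_{j_lk},
$$

where the $c_{jl}\in\mathcal A$ do not depend on $k$. Multiplying by $K_k$ and summing over $k$ gives $\Delta H^{(j)}=\sum_lc_{jl}H^{(j_l)}$ for $w,w'$ outside a finite set.

Let $J$ be at least as large as every $j_l$. Multiply by $(\xi+\zeta)^{j+1}$ and use (A.2) to obtain

$$
\Delta f_j\in(\xi+\zeta)^{j-J}\mathcal A\qquad\text{for every }j\ge J.
$$

Let $d\in\mathcal A_0$ be a nonzero coordinate of $\Delta$ in the basis of Step 2. Then $(\xi+\zeta)^{j-J}$ divides $d f_j$ in $\mathcal A_0$, and so it divides $d$, for every $j\ge J$. This is impossible. Therefore $\dot\eta\equiv0$, which proves (8) for all $\bm x$ and $\bm x'$.

### A2.3 The probit link

Let $\sigma=L-L_0$, and let $\Bbbk=\mathbb R((\sigma))$ be the field of formal Laurent series. For a power series $\delta$ with constant term $\delta_0$, the exponential $e^\delta=e^{\delta_0}\exp(\delta-\delta_0)$ is a well-defined power series, and it equals $1$ only if $\delta=0$.

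**Lemma 2.** Let $\delta\in\mathbb R[[\sigma]]$ be nonzero. Let $P$ be a $\Bbbk$-valued kernel of finite rank over $\Bbbk$ that vanishes nowhere on a rectangle $I_1\times I_2$. Then $e^{\delta ww'}P(w,w')$ does not have finite rank on that rectangle.

*Proof.* Suppose it does. Let $\mathcal V$ and $\mathcal W$ be the $\Bbbk$-spans, over $w'\in I_2$, of the functions $w\mapsto P(w,w')$ and $w\mapsto e^{\delta ww'}P(w,w')$. Shrink $I_1$ until neither dimension decreases on any further subinterval. Choose bases $a_1,\ldots,a_r$ of $\mathcal V$ and $c_1,\ldots,c_s$ of $\mathcal W$.

Both bases remain independent on each half of $I_1$. We can therefore choose $w_1,\ldots,w_s$ in the open left half with $\det\{c_j(w_i)\}\ne0$, and $w_{s+1},\ldots,w_{s+r}$ in the open right half with $\det\{a_j(w_i)\}\ne0$.

For each $w'\in I_2$, the nonzero function $e^{\delta ww'}P(w,w')$ lies in both $e^{\delta ww'}\mathcal V$ and $\mathcal W$. The $r+s$ functions $e^{\delta ww'}a_j(w)$ and $c_j(w)$ are thus linearly dependent, and their determinant at the chosen points vanishes. Its Laplace expansion is

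$$
\sum_{|S|=r}\pm\exp\Big(\delta w'\sum_{i\in S}w_i\Big)\det\{a_j(w_i)\}_{i\in S}\,\det\{c_j(w_i)\}_{i\notin S}=0\qquad(w'\in I_2).
$$

The largest value of $\sum_{i\in S}w_i$ occurs only for $S=\{s+1,\ldots,s+r\}$, and that term has a nonzero coefficient. However, the functions $w'\mapsto e^{\delta\lambda w'}$ with distinct real $\lambda$ are linearly independent over $\Bbbk$. Evaluating them along an arithmetic progression gives, up to nonzero factors, a Vandermonde matrix with distinct nodes. This is a contradiction. ∎

Now take $\bm z=\bm z'$, so that $\gamma=0$, and suppose $\dot b(L_0)\ne0$. Replace every function of $L$ by its Taylor series in $\sigma$. From here on, $\mathcal R$ denotes the ring of finite sums $\sum_ia_i(w)a_i'(w')$ of power series whose coefficients are continuous functions.

If $c\in\mathcal R$ is not identically zero on a rectangle, take its first coefficient $c^*$ that is not identically zero there. Then $c^*$ is a continuous real kernel of finite rank, so $c^*\in\mathcal R$. On some subrectangle, $c^*$ vanishes nowhere and is the leading coefficient of $c$ at every point. We call $c$ *regular* on such a subrectangle.

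Put $E=\exp(b^2ww')$. Differentiating the probit model gives

$$
\dot H=\left\{(2\pi)^{-1/2}\,\dot b\,(w-w')\,e^{-b^2w^2/2}e^{-b^2w'^2/2}\right\}E,
$$

and the factor in braces is a nonzero element of $\mathcal R$. By (A.1), there is a relation

$$
cE=c_0+\sum_{k=1}^Mc_kK_k,\qquad c,\ c_k,\ \dot K_k\in\mathcal R, \tag{A.3}
$$

on a rectangle where $c$ is not identically zero. Among all such relations on all subrectangles, choose one with the smallest $M$, and shrink the rectangle so that $c$ is regular. We eliminate one integral by differentiation, as in the classical argument of Ostrowski (1946).

If $M=0$, then (A.3) contradicts Lemma 2 with $\delta=b^2$. Hence $M\ge1$. By minimality, $c_M$ is not identically zero, and we may assume that it too is regular. Divide (A.3) by $c_M$, differentiate in $\sigma$, and multiply by $c_M^2$.

On the right, $K_M$ is replaced by $\dot K_M\in\mathcal R$, so only $K_1,\ldots,K_{M-1}$ remain, with coefficients in $\mathcal R$. The left side becomes $\tilde cE$, where

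$$
\tilde c=c_M(\dot c+2b\dot b\,ww'c)-c\,\dot c_M\in\mathcal R.
$$

Minimality forces $\tilde c\equiv0$ on the rectangle. For each $(w,w')$, the Laurent series $cE/c_M$ thus has derivative zero. It is a nonzero real constant and equals its leading coefficient $c^*\exp(b_*^2ww')/c_M^*$. Consequently,

$$
\exp\{(b^2-b_*^2)ww'\}\;c\,c_M^*=c^*c_M .
$$

Both $c\,c_M^*$ and $c^*c_M$ have finite rank and vanish nowhere. Also $b^2-b_*^2\ne0$, because $b_*\dot b(L_0)\ne0$. This contradicts Lemma 2. Therefore $\dot b(L_0)=0$, which proves (8).

### A2.4 Completion of the proof of Theorem 2

If $\mathcal E=\mathcal T$, then $b_L$ is smooth and $b_L\dot b_L=0$ throughout $\mathcal T$. Hence $b_L$ is constant. For the logit link with $b_L\ne0$, (8) makes every $H_L(\bm x,\bm x')$ constant in $L$, and so $\bm\beta_L$ is constant. This proves (a).

For (b), $b_L$ is constant between knots by (a). By Section 2, it is continuous and tends to zero as $L\downarrow0$. It therefore vanishes identically. ∎

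## A3 Construction of arbitrary trajectories

Clearly (ii) implies (i). Under (i), $\epsilon\bm\beta_L$ is a linear function of finitely many quantities $g\{H_L(\bm x,\bm x')\}$. With $H_0=1/2$, each $H_L(\bm x,\bm x')$ is continuous and of bounded variation on $[0,\tau]$. For the logit and probit links, it stays in a compact subset of $(0,1)$, where $g$ is Lipschitz. This proves (iii).

We now prove that (iii) implies (ii). Rescale the covariates so that $\mathcal X\subset[-1,1]^d$. Constants denoted by $C$ do not depend on $\epsilon$, time, or the covariates.

### A3.1 Change of clock and expansion of the target

Let $V(L)$ be the total variation of $\bm\beta$ on $[0,L]$, and introduce the clock

$$
t=\frac12\left\{\frac{L+V(L)}{\tau+V(\tau)}\right\}^{1/2}\in[0,1/2].
$$

It is continuous and strictly increasing, so it preserves comparisons and the absence of atoms. In this clock, $\|\bm\beta_t-\bm\beta_s\|\le C(t^2-s^2)$ for $s<t$. Hence $\|\bm\beta_t\|\le Ct^2$, and $\|\dot{\bm\beta}_t\|\le Ct$ almost everywhere. If $\bm\beta$ is Lipschitz in $L$, we use $t=\frac12(L/\tau)^{1/2}$ instead, with the same bounds.

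Define the antisymmetric kernel

$$
\Psi_t(\bm x,\bm y)=t^{-2}\left[2G\{\epsilon\bm\beta_t^\top(\bm x-\bm y)\}-1\right].
$$

The function $2G-1$ is analytic near zero and vanishes there. For small $\epsilon$, the kernel $\Psi_t$ is therefore holomorphic in $\bm y$ near the polydisc $\max_i|y_i|\le2$, and $|\Psi_t|+t|\dot\Psi_t|\le C\epsilon$ on it. List the multi-indices $\nu_1,\nu_2,\ldots$ in order of total degree, so that $k\le(|\nu_k|+1)^d$. Cauchy's estimates give

$$
\Psi_t(\bm x,\bm y)=\sum_k\alpha_k(t,\bm x)\,\bm y^{\nu_k},\qquad |\alpha_k|+t|\dot\alpha_k|\le C\epsilon\,2^{-|\nu_k|}. \tag{A.4}
$$

The coefficients are locally Lipschitz in $t>0$, and the derivative bounds hold almost everywhere.

### A3.2 Representing the target as a net benefit

Let $\Pi_j$ be the Legendre polynomials on $[0,1]$, normalized by $\Pi_j(1)=1$. They satisfy $|\Pi_j|\le1$ and $|\Pi_j'|\le j(j+1)$. For $j\ge1$, we have $\int_0^u\Pi_j=\{\Pi_{j+1}(u)-\Pi_{j-1}(u)\}/(4j+2)$. Orthogonality then shows that $\omega(\Pi_l,\Pi_j)=0$ unless $|l-j|=1$, and that

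$$
\omega(\Pi_{j+1},\Pi_j)=\frac1{(2j+1)(2j+3)}.
$$

For $k\ge1$ and $j=5k-3$, put $\phi_k=\Pi_j-\Pi_{j+2}$ and $\psi_k=\Pi_{j+1}-\Pi_{j+3}$. These polynomials have integral zero and vanish at $1$. Among the functions $1,\phi_1,\psi_1,\phi_2,\psi_2,\ldots$, the only nonzero values of $\omega$ are $\omega(\psi_k,\phi_k)=-\omega(\phi_k,\psi_k)=\varpi_k$, where

$$
\varpi_k=\sum_{i=j}^{j+2}\frac1{(2i+1)(2i+3)}\ge\frac1{Ck^2}.
$$

Set $\theta_k=\epsilon^{1/2}2^{-|\nu_k|/2}$ and

$$
h(u;t,\bm x)=\sum_k\left\{\frac{2\alpha_k(t,\bm x)}{\varpi_k\theta_k}\,\psi_k(u)+\theta_k\,\bm x^{\nu_k}\phi_k(u)\right\}.
$$

By (A.4) and $\sum_kk^42^{-|\nu_k|/2}<\infty$, this series and its termwise derivatives converge absolutely. For small $\epsilon$,

$$
|h|+2|\partial_uh|+t|\partial_th|\le C\epsilon^{1/2}\le1. \tag{A.5}
$$

Also $\int_0^1h\,du=0$ and $h(1;t,\bm x)=0$. Bilinearity and antisymmetry give

$$
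\omega\{1+h(\cdot\,;t,\bm x),\,1+h(\cdot\,;t,\bm y)\}=2\Psi_t(\bm x,\bm y)-2\Psi_t(\bm y,\bm x)=4\Psi_t(\bm x,\bm y). \tag{A.6}
$$

### A3.3 The event process

Let $T_1$ be uniform on $(0,1)$, let $T_q=\infty$ for $q\ge2$, and let death occur only after $T_1$. For $0<s\le t\le1/2$, set

$$
P_{\bm x}(T_0>t\mid T_1=s)=\frac st\left\{1+h(s^2/t^2;t,\bm x)\right\}.
$$

The right side is nonnegative, is locally Lipschitz in $t$, and equals one at $t=s$. With $u=s^2/t^2$, its derivative in $t$ is almost everywhere

$$
\frac s{t^2}\left\{-1-h-2u\,\partial_uh+t\,\partial_th\right\},
$$

which is nonpositive by (A.5). It is therefore a continuous survival function. The distribution after time $1/2$ is irrelevant and may be completed arbitrarily.

On the event $\{T_1\le t<T_0\}$, the variable $u=T_1^2/t^2$ has subdensity $(t/2)\{1+h(u;t,\bm x)\}$. This event has probability $t/2$, and so $P_{\bm x}(T_0\le t)=t-t/2=t/2$. Thus the marginal distributions do not depend on $\bm x$. Neither do the probabilities of the three classes at time $t$: dead, alive after the nonfatal event, and event-free.

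Comparisons between classes, and comparisons between two deaths, consequently contribute zero to the net benefit. Only pairs of survivors who both had the nonfatal event remain. By (A.6),

$$
N_t(\bm x,\bm y)=(t/2)^2\cdot4\Psi_t(\bm x,\bm y)=2G\{\epsilon\bm\beta_t^\top(\bm x-\bm y)\}-1 .
$$

This proves (ii).

For the identity link, only the terms with $|\nu_k|\le1$ are needed, so $h$ can be taken to be a polynomial in $u$. In the new clock, each $A_q(s,t\mid\bm x)$ is then a polynomial in $s$ of bounded degree, with coefficients depending on $(t,\bm x)$. If $\bm\beta$ is infinitely differentiable, these coefficients and the clock $t=\frac12(L/\tau)^{1/2}$ are smooth for $L>0$. Hence Condition M holds. ∎

## A4 Classification for a single endpoint

The necessity argument is of the kind used for the Levi-Civita functional equation. Write $S_L(x)$ for the survival function and $f_L=-\dot S_L$, and put $\widetilde G=2G-1$. Differentiating (2) gives

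$$
k(x-y)=S_L(x)f_L(y)-S_L(y)f_L(x),\qquad k(u)=\dot\beta_L\,u\,\widetilde G'(\beta_Lu). \tag{A.7}
$$

Consider an interval of times on which $\beta_L\dot\beta_L\ne0$, and suppress $L$. Since $k(u)\ne0$ for $u\ne0$, evaluating (A.7) at two distinct values of $y$ expresses $S$ and $f$ as linear combinations of translates of $k$. Both are therefore smooth in $x$.

Apply $\partial_x$, $\partial_x^2$, and $\partial_x^2\partial_y$ to (A.7) and set $y=x$. With primes denoting derivatives in $x$,

$$
S'f-Sf'=k'(0),\qquad S''f-Sf''=0,\qquad S''f'-S'f''=-k'''(0).
$$

As $S>0$, the second equation gives $S''=\kappa S$ and $f''=\kappa f$ for some function $\kappa(x)$. The other two show that

$$
\kappa=\frac{k'''(0)}{k'(0)}=\lambda\beta_L^2,\qquad \lambda=\frac{3\widetilde G'''(0)}{\widetilde G'(0)}.
$$

Every solution of $\varphi''=\kappa\varphi$ with constant $\kappa$ satisfies $\varphi(0)+\varphi(1)=\chi(\kappa)\varphi(1/2)$, where $\chi(\kappa)=2\cosh(\sqrt\kappa/2)$ is a nonconstant entire function. This identity holds for both $S_L$ and $\dot S_L$. Differentiating the identity for $S_L$ in time and subtracting the one for $\dot S_L$ gives

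$$
S_L(1/2)\,\frac d{dL}\chi(\lambda\beta_L^2)=0 .
$$

Since $\beta_L^2$ is strictly monotone on the interval, $\lambda=0$. Then $S$ and $f$ are affine in $x$, so $k$ is linear and $\widetilde G'$ is constant on $[-|\beta_L|,|\beta_L|]$. By the mean value theorem, there are times with $\beta_L\dot\beta_L\ne0$ and $|\beta_L|$ arbitrarily close to $\bar\beta$. Hence $\widetilde G(u)=cu$ on $[-\bar\beta,\bar\beta]$, with $c>0$.

Taking $x=1$ and $y=0$ in (A.7) now gives

$$
c|\dot\beta_L|\le S_L(1)f_L(0)+S_L(0)f_L(1)=-\frac d{dL}\{S_L(0)S_L(1)\}.
$$

Therefore $c\int_0^\tau|\dot\beta_L|\,dL\le1-S_\tau(0)S_\tau(1)<1$.

Conversely, suppose both conditions hold, and put $D_L=1-c\int_0^L|\dot\beta_s|\,ds>0$. Give $x=0$ the hazard $c\max(\dot\beta_L,0)/D_L$, and give $x=1$ the hazard $c\max(-\dot\beta_L,0)/D_L$. The two hazards sum to $-\dot D_L/D_L$, so $S_L(0)S_L(1)=D_L$. It follows that $\dot N_L(1,0)=c\dot\beta_L$.

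Finally, set $S_L(x)=(1-x)S_L(0)+xS_L(1)$. Bilinearity and antisymmetry of $\omega$ give $N_L(x,y)=(x-y)N_L(1,0)=c\beta_L(x-y)$, which is (1). ∎
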